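\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\AR}{\mathfrak{A}}
\newcommand{\Dk}{\operatorname{D}_0}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\corad}{corad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rank}{rank}

\title[A counting proof of Wiedemann's theorem]{A Counting Proof of Wiedemann's Theorem on Auslander-Reiten Quivers of Gorenstein Orders}
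\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wiedemann's description of finite Auslander-Reiten quivers of Gorenstein orders, in the form stated by Luo. The lengths of stable hom-sets are obtained from one telescoping sum, without covering functors, ladders or a case analysis of Dynkin diagrams. The proof also isolates a degenerate case which has to be added to the statement.
\end{abstract}

\maketitle

\section{Introduction}
Wiedemann \cite{W} showed that the Auslander-Reiten quiver of a representation-finite Gorenstein order is built from a Dynkin diagram, a group and a set of vertices called a configuration. His proof uses covering functors, which go back to Riedtmann \cite{Ri} and remain the basic tool in Bongartz's simplified account \cite{B} of the parallel theory for self-injective algebras. Luo \cite{L} gave a second proof, in which covering functors are replaced by Iyama's theory of ladders \cite{I}, and described the configurations of classical type by $2$-Brauer relations. Jin \cite{J} later developed an analogue for dg algebras.

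The purpose of this paper is to derive the theorem directly from almost split sequences and Auslander-Reiten duality. The notation is that of \cite{L} and is recalled in Section \ref{s:pre}.

\begin{theorem}\label{th:main}
Let $\Lambda$ be a ring-indecomposable representation-finite Gorenstein order over a complete discrete valuation ring $R$. Suppose that the radicals of the indecomposable projective $\Lambda$-modules are
\begin{itemize}
\item[(a)] indecomposable and non-projective;
\item[(b)] non-isomorphic for non-isomorphic projectives.
\end{itemize}
Then the Auslander-Reiten quiver $\AR(\Lambda)$ has the following form.
\begin{itemize}
\item[(1)] If its stable part has an arrow, then $\AR(\Lambda)\cong(\ZZ\Delta/G)_C$ for a Dynkin diagram $\Delta$, a weakly admissible group $G$ and a configuration $C$ of $\ZZ\Delta/G$.
\item[(2)] Otherwise $\AR(\Lambda)$ is $(\ZZ A_1/\langle\tau^s\rangle)_C$, where $s\ge1$ and $C$ is the set of all vertices, except that the arrows are valued as
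$c\xrightarrow{(1,2)}p_c\xrightarrow{(2,1)}\tau^{-1}c$.
\end{itemize}
Case {\rm(2)} does not occur if the residue field of $R$ is algebraically closed.
\end{theorem}

This is \cite[Theorem 1.1]{L} with one necessary correction. The conclusion of (1) is asserted there for all $\Lambda$ satisfying (a) and (b). It fails in case (2), both because of the valuations and because $h(c,c)=1$ where the definition of a configuration requires $2$. Case (2) does occur, for instance for $\RR[[t,u]]/(t^2+u^2)$ (Example \ref{ex}). Thus Theorem \ref{th:main} gives the conclusion of \cite{L} for every order for which it is true, and determines the quiver of the remaining ones.

The proof has three steps.
\begin{itemize}
\item[(A)] The stable morphisms from the modules $\rad P$ to a module $x$ are counted by the top of $\tau^{-1}x$. This top is never zero, and has length at most $2$ if $x$ is itself a radical. These two bounds replace the case-by-case computation of \cite[Section 3]{L}.
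\item[(B)] Modulo a power of the radical, an almost split sequence gives a right exact sequence of hom-sets. A weighted sum of the lengths of the kernels telescopes to zero, so the relevant kernels vanish. This shows that hom-sets can be read from the quiver, and that the procedure ends at the inverse of the Serre functor. In \cite{L} these facts rest on \cite[Theorems 4.1, 7.1]{I} and on a calculation for each Dynkin diagram.
\item[(C)] We unfold the stable quiver to $\ZZ\Delta$. The function used in (B) forces $\Delta$ to be Dynkin, so the structure theorem of Xiao and Zhu \cite{XZ} need not be quoted.
\end{itemize}

The formula proved in (B) is a known one, of the kind established by Igusa and Todorov \cite{IT} and Iyama \cite{I}. The inequality given by right exactness is of Golod-Shafarevich type \cite{GS}; see \cite{EE} for its use with preprojective algebras. The new ingredient, as far as we know, is the identity \eqref{eq:sum}, which turns this inequality into an equality. Step (C) is not new and is included for completeness: the tree is Riedtmann's \cite{Ri}, the method of subadditive functions is that of Happel, Preiser and Ringel \cite{HPR}, and the function is the one used in \cite{XZ} and \cite[Section 4]{Am}.

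Sections \ref{s:cat}, \ref{s:hom} and \ref{s:comb} contain steps (A), (B) and (C), and the last of them completes the proof of Theorem \ref{th:main}. Section \ref{s:types} is an independent supplement, in which Luo's description of the configurations of types $A$, $B$, $C$ and $D$ is deduced from a single computation in type $A$. We do not revisit her computer lists for the exceptional types.

\section{Preliminaries}\label{s:pre}

\subsection{Valued translation quivers}
An arrow $x\to y$ of a valued quiver carries a pair $(d_{xy},d'_{xy})$ of positive integers, and both numbers are $0$ if there is no arrow. Loops are allowed. We write $x^+$ for the set of direct successors of $x$, which is always finite. In a \emph{valued translation quiver} $Q$ we have
\begin{equation}\label{eq:mesh}
(d_{vz},d'_{vz})=(d'_{\tau z,v},d_{\tau z,v})
\end{equation}
whenever $\tau z$ is defined. We call $Q$ \emph{stable} if $\tau$ is a permutation of the vertex set $Q_0$. A \emph{walk} is a sequence of steps along arrows, in either direction, and along $\tau^{\pm1}$. We call $Q$ \emph{connected} if any two vertices are joined by a walk.

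For an oriented valued tree $\Delta$, the stable translation quiver $\ZZ\Delta$ has vertex set $\ZZ\times\Delta_0$ and translation $\tau(k,p)=(k-1,p)$. Each arrow $p\to q$ gives arrows $(k,p)\to(k,q)\to(k+1,p)$, the first with the valuation of $p\to q$ and the second with the reversed one. A group $G$ of automorphisms of $\ZZ\Delta$ is \emph{weakly admissible} if $gu\ne u$ and $u^+\cap(gu)^+=\varnothing$ for all vertices $u$ and all $g\ne1$. The orbits then form a valued translation quiver $\ZZ\Delta/G$.

Let $Q$ be stable. For $C\subset Q_0$, the quiver $Q_C$ has, for each $c\in C$, an extra projective-injective vertex $p_c$ and extra arrows $c\to p_c\to\tau^{-1}c$ of valuation $(1,1)$. Define functions on $Q_0\times Q_0$ by $h_n=0$ for $n<0$, $h_0=\delta$ (the Kronecker delta) and
\begin{equation}\label{eq:h}
h_n(y,x)=\max\Big\{0,\ \sum_v d_{yv}h_{n-1}(v,x)-h_{n-2}(\tau^{-1}y,x)\Big\}\qquad(n\ge1),
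\end{equation}
and put $h=\sum_n h_n$. For $Q=\ZZ\Delta$ with $\Delta$ Dynkin, the vertex $\omega x$ is defined by requiring that the last non-zero function $h_n(-,x)$ be $\delta(-,\omega x)$. The induced map on $\ZZ\Delta/G$ is also written $\omega$. We shall prove that $\omega$ exists wherever we use it.

\begin{definition}[\cite{L}]
A set $C$ of vertices of $\ZZ\Delta/G$ is a \emph{configuration} if
\begin{itemize}
\item[(C1)] every vertex $x$ satisfies $h(x,c)>0$ for some $c\in C$;
\item[(C2)] $\omega C=C$, and $h(c',c)=\delta(c',c)+\delta(c',\omega c)$ for all $c,c'\in C$.
\end{itemize}
\end{definition}

We use Vinberg's characterization of Dynkin diagrams \cite[Theorems 4.3, 4.8]{K}: a finite valued tree is Dynkin if its Cartan matrix sends some vector with positive entries to a vector with positive entries.

\subsection{Cohen-Macaulay modules}
An \emph{$R$-order} $\Lambda$ is an $R$-algebra which is free of finite rank over $R$, and $\CM\Lambda$ is the category of $\Lambda$-modules which are free of finite rank over $R$. The order is \emph{Gorenstein} if $\Hom_R(\Lambda,R)$ is a projective $\Lambda$-module, and \emph{representation-finite} if $\CM\Lambda$ has finitely many indecomposables up to isomorphism.

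Until the end of Section \ref{s:comb}, $\Lambda$ is as in Theorem \ref{th:main}. We identify indecomposables with vertices of $\AR(\Lambda)$. We write $Q$ for the stable part of $\AR(\Lambda)$, obtained by deleting the projective vertices, and $\T$ for the stable category of $\CM\Lambda$. For an indecomposable $x$, let $k_x$ be the $R$-length of the residue division ring of $\End_\Lambda(x)$. We need the following basic facts \cite{A1,A2,H,RS}.

\begin{itemize}
\item[(F1)] $\CM\Lambda$ is a Krull-Schmidt Frobenius category. The category $\T$ is triangulated, its hom-sets have finite length over $R$, and $\T(X,Y[1])=\Ext^1_\Lambda(X,Y)$.
\item[(F2)] The functor $\nu=\Hom_R(\Lambda,R)\otimes_\Lambda-$ is an autoequivalence of the module category and induces one of $\T$. There is a functorial isomorphism $\T(X,Y)\cong\Dk\T(Y,\nu X)$, where $\Dk=\Ext^1_R(-,R)$ is the duality on $R$-modules of finite length. Moreover $\tau=\nu[-1]$.
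\item[(F3)] Each $y\in Q_0$ begins an almost split sequence, which ends in $\tau^{-1}y$. For an indecomposable projective $P$, the inclusion $\rad P\to P$ is minimal right almost split. Dually, there is a minimal left almost split inclusion $P\to\corad P$ with simple cokernel.
\item[(F4)] The minimal almost split maps at an indecomposable $y$ have the form $\bigoplus_v v^{d_{vy}}\to y$ and $y\to\bigoplus_v v^{d'_{yv}}$, and $k_yd_{yv}=d'_{yv}k_v$.
\end{itemize}

For $x,y\in Q_0$ we put
\[
\ell(y,x)=\len_R\T(y,x)/k_y .
\]
This is the length of $\T(y,x)$ over $\End_\Lambda(y)$.

\section{Radicals of projective modules}\label{s:cat}
Let $C$ be the set of radicals of indecomposable projective modules. We have $C\subset Q_0$ by (a), and $\nu C=C$ by (F2). We first describe how the projective vertices are attached to $Q$.

\begin{lemma}\label{lem:shape}
The quiver $Q$ is connected, and $\tau^{-1}\rad P\cong\corad P$ for every indecomposable projective $P$. If $Q$ has an arrow, then $\AR(\Lambda)\cong Q_C$ and $k_{\rad P}=k_P$. If not, then $\AR(\Lambda)$ is as in Theorem \ref{th:main}\,{\rm(2)} and $k_{\rad P}=2k_P$.
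\end{lemma}

\begin{proof}
Put $c=\rad P$. The only arrow ending at $P$ is $c\to P$, and its valuation is $(1,r)$ with $r=k_c/k_P$. In particular no arrow joins two projectives. Hence, by \eqref{eq:mesh}, the only arrow starting at $P$ is $P\to\tau^{-1}c$, with valuation $(r,1)$. Thus $\tau^{-1}c\cong\corad P$.

The endomorphism ring of the sum of all indecomposables is an $R$-order, so the powers of its radical have zero intersection. Therefore two indecomposables with a non-zero morphism between them are joined by a path in $\AR(\Lambda)$. Since $\Lambda$ is ring-indecomposable and every module is a quotient of a projective, $\AR(\Lambda)$ is connected. The neighbours $c$ and $\tau^{-1}c$ of $P$ are joined by a $\tau$-step, so $Q$ is connected too.

By (b), the almost split sequence starting at $c$ is
\[
0\to c\to P^r\oplus E\to\corad P\to0,
\]
where $E$ has no projective summand. Both end terms have the same $R$-rank as $P$, so $\rank E=(2-r)\rank P$.

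The set of vertices of $Q$ having a successor in $Q$ is $\tau$-stable and contains both ends of every arrow. So if $Q$ has an arrow, this set is $Q_0$. Then $E\ne0$ and $r=1$ for every $P$. If $Q$ has no arrow, it is a single $\tau$-orbit, $E=0$ and $r=2$. In this case every almost split sequence has a projective middle term, so $C=Q_0$.
\end{proof}

\begin{lemma}\label{lem:top}
Suppose that $Q$ has an arrow. Then, for every $x\in Q_0$,
\[
\sum_{c\in C}\ell(c,x)=\len_\Lambda\tp(\tau^{-1}x).
\]
This number is at least $1$, and it is at most $2$ if $x\in C$.
\end{lemma}

\begin{proof}
Put $z=\tau^{-1}x$, and let $c=\rad P$ and $S=\tp P$. We have an exact sequence
\[
\Hom_\Lambda(z,P)\to\Hom_\Lambda(z,S)\to\Ext^1_\Lambda(z,c)\to\Ext^1_\Lambda(z,P)=0 .
\]
The first map is zero, because no morphism $z\to P$ is surjective. Hence
\[
\Hom_\Lambda(z,S)\cong\T(z,c[1])\cong\Dk\T(c,x).
\]
As $\len_R\End_\Lambda(S)=k_P=k_c$, it follows that $\ell(c,x)$ is the multiplicity of $S$ in $\tp z$. Summing over $P$ and using (b), we get the formula. If $x=\rad P$, then $z=\corad P$ is an extension of a simple module by $P$, so its top has length at most $2$.
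\end{proof}

\section{Counting radical layers}\label{s:hom}
Let $J$ be the radical of $\T$, with $J^n=\T$ for $n\le0$. It is nilpotent, since $Q_0$ is finite and hom-sets have finite length. For $x,y\in Q_0$ put
\[
\ell_n(y,x)=\frac{\len_R(\T/J^n)(y,x)}{k_y},\qquad
a_n(y)=\sum_{x}\ell_n(y,x),\qquad a(y)=\sum_x\ell(y,x).
\]
Thus $a_n=0$ for $n\le0$ and $a_n=a$ for large $n$. For a function $f$ on $Q_0$, let $(\theta f)(y)=\sum_{v\in Q_0}d_{yv}f(v)$. The following result is the core of the proof.

\begin{theorem}\label{th:layers}
\begin{itemize}
\item[(1)] We have $2a-\theta a=2$.
\item[(2)] On $Q$ we have $h=\ell$. Moreover, there is $m\ge1$ such that $h_n=0$ for $n\ge m$ and $h_{m-1}(-,x)=\delta(-,\nu^{-1}x)$ for all $x\in Q_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $m(y)$ be the least $n$ with $J^n(y,-)=0$. Since $\tau$ is an autoequivalence of $\T$, the numbers $k_y$, $a_n(y)$ and $m(y)$ are constant on $\tau$-orbits.

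\emph{Step 1: an inequality.} The almost split sequence starting at $y$ gives a triangle
\[
y\xrightarrow{\alpha}E\to\tau^{-1}y\to y[1],\qquad E=\bigoplus_{v\in Q_0}v^{d'_{yv}},
\]
whose first two maps lie in $J$. As $\alpha$ is left almost split, $J^{n+1}(y,x)=J^n(E,x)\circ\alpha$ for $n\ge0$. So for $n\ge 0$ we get an exact sequence
\[
(\T/J^{n-1})(\tau^{-1}y,x)\to(\T/J^n)(E,x)\to(J/J^{n+1})(y,x)\to0 .
\]
Let $k_ye_n(y,x)$ be the $R$-length of the kernel of the first map. Taking lengths and using (F4), we obtain
\begin{equation}\label{eq:defect}
\ell_{n+1}(y,x)-\sum_vd_{yv}\ell_n(v,x)+\ell_{n-1}(\tau^{-1}y,x)-\delta(y,x)=e_n(y,x)\ge0 .
\end{equation}
The kernel of $\T(\tau^{-1}y,x)\to\T(E,x)$ is isomorphic to the cokernel of $\T(E[1],x)\to\T(y[1],x)$, which is $(\T/J)(y[1],x)$. Hence
\begin{equation}\label{eq:late}
e_n(y,x)\ge\delta(y[1],x)\quad\text{for }n>m(y),\quad\text{with equality for large }n .
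\end{equation}
Put $e_n(y)=\sum_xe_n(y,x)$. Summing \eqref{eq:defect} over $x$ gives the equality
\[
e_n=a_{n+1}+a_{n-1}-\theta a_n-1
\]
of functions on $Q_0$. For large $n$ the left side is $1$, and (1) follows.

\emph{Step 2: equality.} Let $\langle f,g\rangle=\sum_yk_yf(y)g(y)$. By (F4) and \eqref{eq:mesh} we have $k_yd_{yv}=k_vd_{v,\tau^{-1}y}$, so $\langle\theta f,g\rangle=\langle f,\theta g\rangle$ for $\tau$-invariant $f$ and $g$. Therefore
\[
\langle e_n,a_{n+1}-a_{n-1}\rangle=q_{n+1}-q_n,
\]
where
\[
q_n=\langle a_n,a_n\rangle+\langle a_{n-1},a_{n-1}\rangle-\langle\theta a_{n-1},a_n\rangle-\langle1,a_n+a_{n-1}\rangle .
\]
Since $q_0=0$, summation and (1) give
\begin{equation}\label{eq:sum}
\sum_{n\ge0}\langle e_n,a_{n+1}-a_{n-1}\rangle=\langle2a-\theta a-2,\,a\rangle=0 .
\end{equation}
The functions $e_n$ and $a_{n+1}-a_{n-1}$ are non-negative, and the second is positive at $y$ for $0\le n\le m(y)$. We conclude that
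\begin{equation}\label{eq:early}
e_n(y,x)=0\quad\text{for }0\le n\le m(y).
\end{equation}

\emph{Step 3: the last layer.} Put $\lambda_n=\ell_{n+1}-\ell_n$, so that $k_y\lambda_n(y,x)$ is the $R$-length of $(J^n/J^{n+1})(y,x)$. Subtracting consecutive instances of \eqref{eq:defect}, we get for $n\ge1$
\begin{equation}\label{eq:layer}
\sum_vd_{yv}\lambda_{n-1}(v,x)-\lambda_{n-2}(\tau^{-1}y,x)=\lambda_n(y,x)+e_{n-1}(y,x)-e_n(y,x).
\end{equation}
Fix $y$ and put $m=m(y)$. The functor $\T(y,-)\cong\Dk\T(-,\nu y)$ has a simple socle, supported at $\nu y$. Its subfunctor $J^{m-1}(y,-)$ is non-zero and is killed by $J$, so it equals this socle. Thus
\begin{equation}\label{eq:socle}
\lambda_{m-1}(y,x)=\delta(\nu y,x).
\end{equation}
In the same way $\lambda_{m-1}(\tau^{-1}y,x)=\delta(y[1],x)$. Now \eqref{eq:layer} for $n=m+1$, together with \eqref{eq:early} and \eqref{eq:late}, gives
\[
\sum_vd_{yv}\lambda_m(v,x)=\delta(y[1],x)-e_{m+1}(y,x)\le0 .
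\]
So $m(v)\le m(y)$ for every arrow $y\to v$. The arrow $v\to\tau^{-1}y$ gives the opposite inequality. As $Q$ is connected, $m$ does not depend on $y$.

For $1\le n\le m$, the left side of \eqref{eq:layer} equals $\lambda_n(y,x)\ge0$ by \eqref{eq:early}. For $n>m$ we have $\lambda_{n-1}=\lambda_n=0$, so the left side is at most $0$. Thus the $\lambda_n$ satisfy the recursion \eqref{eq:h}. They also have the right initial values, so $\lambda_n=h_n$ for all $n$. Together with \eqref{eq:socle}, this proves (2).
\end{proof}

\section{The Dynkin diagram and the configuration}\label{s:comb}
We now write $Q$ as a quotient of $\ZZ\Delta$. The construction is that of \cite{Ri}. We give the details, since $Q$ may have loops and non-trivial valuations.

\begin{proposition}\label{pro:tree}
We have $Q\cong\ZZ\Delta/G$ for a Dynkin diagram $\Delta$ and a weakly admissible group $G$.
\end{proposition}

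\begin{proof}
Call a map $\pi$ of stable translation quivers a \emph{covering} if it commutes with $\tau$, preserves valued arrows and maps each $u^+$ bijectively onto $(\pi u)^+$. The predecessors of $u$ are the successors of $\tau u$, so walks lift uniquely along a covering. In particular, a covering of a connected quiver is surjective.

Fix $x_0\in Q_0$. Let $\Delta$ be the tree whose vertices are the paths $p=(x_0\to\dots\to x_n)$ in $Q$ with $x_{i+1}\ne\tau^{-1}x_{i-1}$ for $0<i<n$. It has an arrow from $p$ to each such path which extends $p$ by one arrow, with the valuation of the added arrow. Put $\pi(k,p)=\tau^{-k}x_n$. The successors of $(0,p)$ come from the extensions of $p$ and, if $n>0$, from $p$ with its last arrow removed. The latter successor is sent to $\tau^{-1}x_{n-1}$, and the former ones are sent bijectively to the rest of $x_n^+$. So $\pi\colon\ZZ\Delta\to Q$ is a covering.

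Let $G$ be the monoid of coverings $g\colon\ZZ\Delta\to\ZZ\Delta$ with $\pi\circ g=\pi$. By unique lifting, $g$ is determined by its value at any one vertex. Let $o=(0,(x_0))$. For each $u\in\pi^{-1}(x_0)$ there is $g_u\in G$ with $g_u(o)=u$: it sends $(k,p)$ to $\tau^{-k}u_p$, where $u_p$ is the end of the lift of $p$ starting at $u$. Any $g\in G$ is surjective, and if $g(u)=o$ then $g\circ g_u=1$. Hence $G$ is a group. It acts freely, and transitively on $\pi^{-1}(x_0)$. By lifting walks, it is transitive on every fibre. If $u$ and $gu$ have a common successor, then $u=gu$ by unique lifting. So $G$ is weakly admissible and $Q\cong\ZZ\Delta/G$.

By Theorem \ref{th:layers}\,(1), the Cartan matrix of $\Delta$ sends the positive function $f(p)=a(x_n)$ to the constant function $2$. Along an infinite ray $p_0,p_1,\dots$ in $\Delta$ we would have $f(p_{i+1})-f(p_i)\le f(p_i)-f(p_{i-1})-2$ for all $i\ge1$, contradicting positivity. So the locally finite tree $\Delta$ is finite, and it is Dynkin by Vinberg's characterization.
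\end{proof}

Since $\omega$ is defined by means of $\ZZ\Delta$, we have to lift Theorem \ref{th:layers}\,(2).

\begin{lemma}\label{lem:omega}
The map $\omega$ exists on $\ZZ\Delta$ and induces $\nu^{-1}$ on $Q$.
\end{lemma}

\begin{proof}
Define the \emph{level} of $(k,p)$ as $2k+|p|$, where $|p|$ is the length of $p$. Every arrow raises the level by $1$. If $g\in G$ preserves the level of one vertex, it preserves all levels. It then induces an automorphism of the finite unoriented tree $\Delta$ which preserves the parity of $|p|$. This automorphism fixes the central vertex, or both ends of the central edge. So $g$ fixes a vertex of $\ZZ\Delta$, and $g=1$. Thus $\pi$ is injective on each level.

Induction on $n$ in \eqref{eq:h} now shows that $h_n(u,w)=h_n(\pi u,\pi w)$ if $u$ lies $n$ levels below $w$, and $h_n(u,w)=0$ otherwise. So $h_n=0$ on $\ZZ\Delta$ for $n\ge m$. Since $h_{m-1}(\nu^{-1}\pi w,\pi w)>0$, there is by \eqref{eq:h} a path of length $m-1$ from $\nu^{-1}\pi w$ to $\pi w$. If its lift ending at $w$ starts at $u$, then $h_{m-1}(-,w)=\delta(-,u)$. Hence $\omega w=u$ and $\pi(\omega w)=\nu^{-1}\pi w$.
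\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (2) is contained in Lemma \ref{lem:shape}. So is the last assertion, because $k_x=1$ for all $x$ if the residue field is algebraically closed.

Suppose that $Q$ has an arrow. By Lemma \ref{lem:shape} and Proposition \ref{pro:tree}, $\AR(\Lambda)\cong(\ZZ\Delta/G)_C$. We have $h=\ell$ by Theorem \ref{th:layers} and $\omega=\nu^{-1}$ by Lemma \ref{lem:omega}. In particular $\omega C=C$.

Let $x\in Q_0$. By Lemma \ref{lem:top} there is $c\in C$ with $\T(c,x)\ne0$. Then $\T(x,\nu c)\ne0$ by (F2), and (C1) holds.

Since $Q$ has an arrow, $h_1\ne0$ and so $m\ge2$. Hence for $c,c'\in C$ we have
\[
h(c',c)\ge h_0(c',c)+h_{m-1}(c',c)=\delta(c',c)+\delta(c',\omega c).
\]
Summed over $c'\in C$, the right side gives $2$, and the left side gives at most $2$ by Lemma \ref{lem:top}. So equality holds for every $c'$, which is (C2).
\end{proof}

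\begin{example}\label{ex}
Let $R=\RR[[t]]$, $\Gamma=\CC[[t]]$ and $\Lambda=\RR+t\Gamma\cong R[u]/(u^2+t^2)$. This is a local Gorenstein order. For $L\in\CM\Lambda$ we have $t\Gamma L\subset L\subset\Gamma L\cong\Gamma^n$, and $V=L/t\Gamma L$ is a real subspace spanning $\CC^n$. A complex basis of $V\cap iV$ and a real basis of a complement in $V$ together form a basis of $\CC^n$. Lifting it to $\Gamma L$, we see that $L$ is a sum of copies of $\Gamma$ and $\Lambda$. So $\Lambda$ is representation-finite, and (a) and (b) hold because $\rad\Lambda\cong\Gamma$. As $k_\Gamma=2$ and $k_\Lambda=1$, Lemma \ref{lem:shape} shows that we are in case (2), with $s=1$.
\end{example}

\section{Types $A$, $B$, $C$ and $D$}\label{s:types}
Place $\ZZ/N\ZZ$ at equal distances on a circle. A \emph{chord} is a subset $\{i,j\}$, possibly with $i=j$, viewed as a closed segment. A \emph{$2$-Brauer relation} of rank $N$ is a partition of $\ZZ/N\ZZ$ into chords no two of which meet. For even $N$, it is \emph{symmetric} if it is invariant under the half-turn. A \emph{crossing $2$-Brauer relation} is a partition into chords which is invariant under the half-turn and in which exactly one pair of chords meets. A chord which is not a diameter is disjoint from its image under the half-turn, so this pair consists of two diameters.

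\begin{theorem}[{\cite[Theorems 1.2, 1.3]{L}}]
Let $n\ge1$, and $n\ge2$ in type $D$.
\begin{itemize}
\item[(1)] The configurations of $\ZZ A_{n+1}$ are in bijection with the $2$-Brauer relations of rank $n$.
\item[(2)] Those of $\ZZ B_{n+1}$, and those of $\ZZ C_{n+1}$, are in bijection with the symmetric $2$-Brauer relations of rank $2n$.
\item[(3)] $\ZZ D_{n+2}$ has one configuration for each symmetric $2$-Brauer relation of rank $2n$, two for each crossing one, and no others.
\end{itemize}
\end{theorem}

\begin{proof}
Put $H(x)=\{y\mid h(y,x)>0\}$. In each type we compute $\omega$ and $H(x)$, and find a symmetric relation of \emph{meeting} between $\omega$-orbits such that an orbit intersects $H(x)$ exactly when it meets the orbit of $x$. The computation also shows that the orbit of $x$ intersects $H(x)$ in the two vertices $x$ and $\omega x$, where $h(-,x)$ equals $1$. So (C2) says that $C$ is a union of orbits no two of which meet, and (C1) says that this family of orbits is maximal.

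(1) Write the vertices of $\ZZ A_{n+1}$ as pairs $(i,j)\in\ZZ^2$ with $0\le j-i\le n$. Arrows raise one coordinate by $1$, and $\tau(i,j)=(i-1,j-1)$. For $x=(i,j)$ let $\chi$ be the indicator function of the rectangle $[j-n,i]\times[i,j]$, which lies in this strip. The expression
\[
\chi(r,s)-\chi(r+1,s)-\chi(r,s+1)+\chi(r+1,s+1)
\]
vanishes on the strip except at $x$ and $(j-n-1,i-1)$, where it is $1$. By induction, $h_k(-,x)$ is the part of $\chi$ on the line $r+s=i+j-k$, and the maximum in \eqref{eq:h} has no effect for $k\le n+1$. So $H(x)$ is the rectangle and $\omega x=(j-n,i)$.

Reduction modulo $n$ identifies $\omega$-orbits with chords. An orbit intersects $H(x)$ exactly when its chord has one end on each of the closed arcs $[j-n,i]$ and $[i,j]$, that is, when it meets $\{i,j\}$. A family of disjoint chords is maximal exactly when it covers all the points. This proves (1).

(2) The reflection $\rho(i,j)=(j-n,i+n)$ of $\ZZ A_{2n+1}$ acts on chords as the half-turn. Its orbits are represented by the half strip $0\le j-i\le n$, and we call its fixed vertices $(i,i+n)$ \emph{tips}. For $k\le2n+1$, the restrictions of the $\rho$-invariant functions $\sum_{x'\in\{x,\rho x\}}h_k(-,x')$ to the half strip satisfy \eqref{eq:h} without the maximum, where now $d_{yv}=2$ for the arrows starting at a tip. They vanish for $k=2n+1$. So they are the functions $h_k(-,x)$ for one of $\ZZ B_{n+1}$ and $\ZZ C_{n+1}$. For the other, multiply $h_k(y,x)$ by $w(x)/w(y)$, where $w$ is $2$ at tips and $1$ elsewhere.

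In both types $H(x)$ is the folded rectangle and $\omega=\tau^n$. The $\omega$-orbits are thus the unions of a chord with its image under the half-turn, and meeting has its geometric meaning. Now (2) follows in the same way as (1).

(3) We obtain $\ZZ D_{n+2}$ from the half strip by replacing each tip with two vertices $(r,r+n)_\pm$, labelled so that $\tau$ changes the sign. Consider \eqref{eq:h} without the maximum, for $k\le2n+1$. Adding the values at each pair of tips gives the restricted functions of (2). The difference $b_k(r)$ of the values at $(r,r+n)_+$ and $(r,r+n)_-$ satisfies $b_k(r)=b_{k-2}(r+1)$. It is zero if $x$ is not a tip. If $x=(i,i+n)_\pm$, it is $\pm1$ for $k=2(i-r)$, where the sum is $1$, and zero otherwise. Hence all values are non-negative and vanish for $k=2n+1$, so we have computed $h_k(-,x)$.

Thus $H(x)$ is the preimage of the set found in (2), except that for a tip $x$ the tips of the opposite sign are omitted, and $\omega$ preserves signs. The $\omega$-orbits are as in (2), but each diameter occurs with two signs, and diameters of opposite signs do not count as meeting.

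A maximal family has at most one diameter of each sign. If it had only one diameter, the same diameter with the opposite sign could be added. So a family of orbits, no two of which meet, is maximal exactly when it covers all the points and has either no diameter or one of each sign. If there is no diameter, or the two coincide as chords, we get each symmetric relation once. If the two differ, we get each crossing relation twice, once for each choice of signs.
\end{proof}

\end{document}
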